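# Conformally-Einstein Kähler metrics in higher dimensions: harmonic Weyl tensors and arbitrary signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Maschler classified, locally, the Kähler metrics in complex dimensions $m\ge3$ that are conformal to Einstein metrics. We extend their theorem in two directions. First, we require only that the rescaled metric have a harmonic Weyl tensor. It is then necessarily Einstein, apart from two explicit families built from Riemannian products and Ricci-flat cones. Second, we classify the conformally-Einstein pseudo-Kähler metrics of all signatures. A new family appears, which depends on arbitrary functions.

## §0. Introduction

Let $(M,g)$ be a pseudo-Kähler manifold of complex dimension $m\ge3$, and let $\tau:M\to\mathbb R$ be a nonconstant function. On the set where $\tau\neq0$ we put $\tilde g=g/\tau^2$. This paper concerns two conditions:

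(0.1) $g$ is positive definite, and the Weyl tensor of $\tilde g$ is harmonic (divergence-free);

(0.2) $g$ has any signature, and $\tilde g$ is Einstein.

Derdzinski and Maschler [4, Theorem 24.1] determined the local structure of $g$ and $\tau$ when *both* conditions hold, and they treated compact manifolds in [5]. We classify, at points in general position, the solutions of each condition separately.

Harmonicity of the Weyl tensor is a third-order condition, in general much weaker than the Einstein equation. Theorem 9.1 shows that here it is hardly weaker at all. Under (0.1), either $\tilde g$ is Einstein on its whole domain, or $g$ is locally

- a product of an arbitrary surface and a Kähler-Einstein manifold, or
- Ricci-flat, with $\tau$ depending only on flat factors and on the radii of cone factors.

In particular, (0.1) implies (0.2) for complete metrics which are nowhere locally reducible, provided that $\tau$ vanishes on no open set (Corollary 9.2).

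The main step, Theorem 5.1, holds in every signature. It says that, wherever a certain curvature invariant $\Xi$ is nonzero, solvability of one linear algebraic equation already makes $g$ locally conformally Einstein. For general metrics this equation is only the first of the integrability conditions; see Listing [11] and Gover and Nurowski [9].

Theorem 11.1 classifies the solutions of (0.2). Where $\nabla\tau$ is non-null, they are the metrics of [4] with the sign restrictions removed. Where it is null, they form a new family, in which $\tau$ is an arbitrary function of two real variables.

The earlier extensions of [4] by Maschler [12] and by Derdzinski and Piccione [6] retain a second-order equation relating the Ricci tensor to $\nabla d\tau$. In [6] that equation makes $\tau$ a Killing potential, which is also the starting point of [4]. Under (0.1) this property can fail, and establishing it outside the exceptional families is the heart of our argument. One component of the equation $\operatorname{div}\tilde W=0$ was noted in [4, §6]. For constant $\tau$, the equation forces the Ricci tensor to be parallel, by results of Matsumoto and Tanno (see [1, Chapter 16]). Real dimension four, where the situation is different, is studied in [2], [3] and [8].

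## §1. A summary of contents

After the preliminaries of §2, we analyze the equation $\operatorname{div}\tilde W=0$ in §§3–5. Ricci-flat metrics need a separate argument, given in §§6–7. The exceptional families are described in §8, and (0.1) is classified in §9. Sections 10 and 11 contain the examples and the classification for (0.2). An appendix shows that Theorem 9.1 fails for indefinite metrics and for $m=2$.

## §2. Preliminaries

Manifolds are connected and all objects are smooth. "Kähler" without the prefix "pseudo" means positive definite. We write $r$ and $s$ for the Ricci tensor and the scalar curvature, and set
$$n=2m,\qquad k=n-2,\qquad e=r/k,\qquad Q=g(\nabla\tau,\nabla\tau).$$
Commas denote covariant derivatives, as in $V_{i,jp}=\nabla_p\nabla_jV_i$. They are omitted for functions.

The Schouten and Cotton tensors are $P=e-sg/[2k(n-1)]$ and $C_{ijp}=P_{ij,p}-P_{ip,j}$. The contraction of the Weyl tensor with a 1-form $V$ is
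$$(WV)_{ijp}=V_{i,jp}-V_{i,pj}+P_{ij}V_p-P_{ip}V_j+g_{ij}(PV)_p-g_{ip}(PV)_j .$$
Both $C$ and $WV$ are trace-free, and $\operatorname{div}W$ is a nonzero constant multiple of $C$. For $V=d\log|\tau|$, the standard transformation rules read
$$\tilde C=C+WV,\qquad \tilde r=k(e+\nabla V+V\otimes V)+[\tau^{-1}\Delta\tau-(n-1)\tau^{-2}Q]\,g. \tag{2.1}$$
Here $\nabla V+V\otimes V=\tau^{-1}\nabla d\tau$. Thus $\tilde g$ has a harmonic Weyl tensor if and only if
$$C+WV=0. \tag{2.2}$$
This is the case whenever $\tilde g$ is Einstein. In §§3–5 we allow $V$ in (2.2) to be *any* real 1-form.

The indices $a,b,c,d$ are holomorphic. On a pseudo-Kähler manifold, covariant derivatives of the same type commute, $e_{c\bar b,a}$ is symmetric in $a,c$, and
$$\xi_{c,a\bar b}-\xi_{c,\bar ba}=R_{c\bar ba\bar d}\,\xi^{\bar d},\qquad g^{c\bar b}R_{c\bar ba\bar d}=r_{a\bar d} \tag{2.3}$$
for 1-forms $\xi$. The tensor $R_{c\bar ba\bar d}$ is symmetric in $a,c$ and in $\bar b,\bar d$, and its conjugate is $R_{b\bar cd\bar a}$. Finally, we define the 1-form
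$$\Xi=\tfrac12\,d[g(r,r)]-r(\nabla s,\cdot\,). \tag{2.4}$$

## §3. The equation $C+WV=0$ on pseudo-Kähler manifolds

**Lemma 3.1.** *Let $V$ be a real 1-form on a pseudo-Kähler manifold with $m\ge3$. At zeros of $V$, equation (2.2) means that $\nabla r=0$. Where $V\ne0$, it holds if and only if, for some real functions $\lambda,q$,*
$$e_{a\bar b}=\lambda g_{a\bar b}+qV_aV_{\bar b}, \tag{3.1}$$
$$R_{c\bar ba\bar d}V^{\bar d}=e_{c\bar b,a}+qV_cV_aV_{\bar b}. \tag{3.2}$$
*In that case, with $\mu=qV^aV_a$,*
$$d(m\lambda+\mu)=[k\lambda+(k-1)\mu]\,V,\qquad \Xi=-k^3\mu\,d\lambda. \tag{3.3}$$

*Proof.* Since $C+WV$ is trace-free, (2.2) is equivalent to the existence of a real 1-form $\xi$ with
$$V_{i,jp}-V_{i,pj}+e_{ij,p}-e_{ip,j}+e_{ij}V_p-e_{ip}V_j=g_{ij}\xi_p-g_{ip}\xi_j .$$
Up to conjugation and skew-symmetry, the only nontrivial components are $(i,j,p)=(\bar b,a,c)$ and $(c,a,\bar b)$. They read
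$$e_{a\bar b}V_c-e_{c\bar b}V_a=g_{a\bar b}\xi_c-g_{c\bar b}\xi_a,\qquad R_{c\bar ba\bar d}V^{\bar d}=e_{c\bar b,a}+e_{c\bar b}V_a-g_{c\bar b}\xi_a. \tag{3.4}$$
If $V=0$, these say that $\xi=0$ and $\nabla e=0$.

Let $V\neq0$. Taking the exterior product of the first equation with $V^{1,0}$, we see that $\xi^{1,0}\wedge V^{1,0}$ has zero product with every $(1,0)$-form. As $m\ge3$, this gives $\xi_a=\lambda V_a$ for some complex $\lambda$. Hence $e_{a\bar b}-\lambda g_{a\bar b}=V_a\xi'_{\bar b}$ for some $\xi'$. Subtracting the conjugate transpose shows that $(\lambda-\bar\lambda)g_{a\bar b}$ has rank at most two. So $\lambda$ is real, and (3.1) follows. The second equation in (3.4) now becomes (3.2). Conversely, (3.1) and (3.2) give (3.4) with $\xi=\lambda V$.

Contracting (3.2) with $g^{c\bar b}$ yields $k(\lambda+\mu)V_a=(m\lambda+\mu)_a+\mu V_a$, which is the first part of (3.3). It implies $r(\nabla s,\cdot\,)=k(\lambda+\mu)\,ds$, where $s=2k(m\lambda+\mu)$. Since $g(r,r)=2k^2(m\lambda^2+2\lambda\mu+\mu^2)$, the formula for $\Xi$ follows. ∎

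## §4. The Ricci eigendistributions

In this section (2.2) holds, $V\neq0$ and $\mu\ne0$. Then $V$ is non-null. Replacing $g$ by $-g$ if necessary, we may write $V_a=v\zeta_a$ with $v>0$ and $\zeta^a\zeta_a=1$. Set
$$\theta=\zeta+\bar\zeta,\qquad \Pi_{a\bar b}=g_{a\bar b}-\zeta_a\zeta_{\bar b},\qquad \ell=\mu/v\neq0,\qquad Z=\zeta^a\partial_a .$$
The indices $0$ and $\bar 0$ denote contraction with $Z$ and $\bar Z$. Greek indices denote contraction with $(1,0)$-vectors in $\ker\zeta$, a space of dimension $m-1\ge2$. These contractions are performed after all differentiations.

**Lemma 4.1.** *There exist a real function $A$, a real 1-form $\eta$, and a symmetric tensor $B_{ca}$ with $B_{c0}=0$, such that*
$$\zeta_{c,\bar b}=A\Pi_{c\bar b}+\zeta_c\eta_{\bar b},\qquad \zeta_{c,a}=B_{ca}-\zeta_c\eta_a,\qquad d\lambda=A\mu\,\theta,\qquad d\mu\wedge\theta=0, \tag{4.1}$$
$$R_{c\bar ba\bar0}=A\ell(\zeta_a\Pi_{c\bar b}+\zeta_c\Pi_{a\bar b})+\ell B_{ca}\zeta_{\bar b}+[(\lambda_0+\mu_0)/v+\mu]\,\zeta_c\zeta_a\zeta_{\bar b}. \tag{4.2}$$

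*Proof.* We have $e_{c\bar b}=\lambda g_{c\bar b}+\mu\zeta_c\zeta_{\bar b}$ and $\zeta_{0,i}+\zeta_{\bar0,i}=0$. Therefore
$$e_{\gamma\bar\beta,a}=\lambda_ag_{\gamma\bar\beta},\quad e_{0\bar\beta,a}=\mu\zeta_{\bar\beta,a},\quad e_{\gamma\bar0,a}=\mu\zeta_{\gamma,a},\quad e_{0\bar0,a}=\lambda_a+\mu_a .$$
Symmetry of $e_{c\bar b,a}$ in $a,c$ gives $\lambda_\alpha=0$, and so $\mu_\alpha=0$ by (3.3). It also gives
$$\mu\zeta_{\bar\beta,\alpha}=\lambda_0g_{\alpha\bar\beta},\qquad\zeta_{\gamma,\alpha}=\zeta_{\alpha,\gamma},\qquad\zeta_{\gamma,0}=0.$$

Equation (3.2) reads $vR_{c\bar ba\bar0}=e_{c\bar b,a}+\mu v\zeta_c\zeta_a\zeta_{\bar b}$. As $vR_{\gamma\bar\beta0\bar0}=\lambda_0g_{\gamma\bar\beta}$ is Hermitian, $\lambda_0$ is real. By (3.3), so is $\mu_0$. Moreover $R_{\beta\bar00\bar0}=0$, and its conjugate is $R_{0\bar\beta0\bar0}=\ell\zeta_{\bar\beta,0}$. Hence $\zeta_{\bar\beta,0}=0$.

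Both assertions follow, with $A=\lambda_0/\mu$, $B_{\gamma\alpha}=\zeta_{\gamma,\alpha}$ and $\eta_{\bar b}=\zeta_{0,\bar b}$. ∎

We call $B$ the *shear*. By (4.1),
$$\nabla_ZZ=\eta_0Z,\qquad\nabla_{\bar Z}Z=-\eta_{\bar0}Z. \tag{4.3}$$
Thus $\ker\zeta$ is parallel along $Z$ and $\bar Z$.

**Lemma 4.2.** *With the above notation,*

(a) $dA=A(\eta-A\theta)$;

(b) $\nabla_ZB=-(A+\eta_0)B$ *and* $\nabla_{\bar Z}B=(\ell-A+\eta_{\bar0})B$;

(c) $B_{cd}\bar B^d{}_{\bar b}=A(A-2\eta_0-\ell)\,\Pi_{c\bar b}$;

(d) $(\lambda_0+\mu_0)/v+\mu=-\eta_{0,\bar0}-\eta_{\bar0,0}$.

*Proof.* Differentiating (4.1), we get
$$\zeta_{\gamma,\bar a\bar b}=A_{\bar b}\Pi_{\gamma\bar a}+A\Pi_{\gamma\bar b}(\eta_{\bar a}-A\zeta_{\bar a}),\qquad \zeta_{\gamma,ab}=B_{\gamma a,b}-B_{\gamma b}\eta_a.$$
Both expressions are symmetric in their last two indices. The first yields (a), since $\Pi$ has rank at least two.

Differentiating $B_{cd}\zeta^d=0$ gives $B_{\gamma0,\alpha}=-AB_{\gamma\alpha}$ and $B_{\gamma0,\bar\beta}=-B_{\gamma d}\bar B^d{}_{\bar\beta}$. Hence the second expression, with $(a,b)=(\alpha,0)$, yields the first half of (b).

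Finally, (2.3) for $\xi=\zeta$, combined with (4.1), reads
$$R_{c\bar ba\bar0}=B_{ca,\bar b}-(A_a+A\eta_a)\Pi_{c\bar b}+B_{ca}(A\zeta_{\bar b}-\eta_{\bar b})+\zeta_c(A^2\Pi_{a\bar b}-\eta_{a,\bar b}-\eta_{\bar b,a}).$$
Compare this with (4.2). The choice $(c,a,\bar b)=(\gamma,\alpha,\bar0)$ gives the rest of (b). The choice $(\gamma,0,\bar\beta)$, together with (a), gives (c). The choice $(0,0,\bar0)$ gives (d). ∎

## §5. Vanishing of the shear

**Theorem 5.1.** *Let a real 1-form $V$ satisfy $C+WV=0$ on a pseudo-Kähler manifold of complex dimension $m\ge3$. On the open set where $\Xi\neq0$, the form $V$ is closed, and $g/\tau^2$ is Einstein for every local solution $\tau$ of $d\log|\tau|=V$.*

*Proof.* By Lemma 3.1, $V$, $\mu$ and $d\lambda$ are all nonzero on this set. So §4 applies, and $A\ne0$.

*Reduction to one variable.* The trace of Lemma 4.2(c) shows that $\eta_0$ is real; call it $\psi$. Since $d\lambda=A\mu\theta$, the form $d\theta$ vanishes on $\ker\theta$. By (4.1), its value on a Greek-indexed vector and $Z-\bar Z$ is $-2\eta_\alpha$. Thus $\eta=\psi\theta$.

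Lemma 4.2(a) now gives $d(A\mu)\wedge\theta=0$, and so $d\theta=0$. Locally, then, $\theta=dt$, and $\lambda,\mu,A$ are functions of $t$. With primes denoting $d/dt$,
$$A'=A(\psi-A),\qquad\lambda'=A\mu. \tag{5.1}$$
In particular, $\psi$ is a function of $t$ as well.

*The shear is zero.* Put $\sigma=A(A-2\psi-\ell)$. By Lemma 4.2(b) and (c), $\sigma_0=(\ell-2A)\sigma$. Expanding this with the aid of (5.1) and dividing by $A$, we obtain
$$\ell_0+2\psi'=\ell^2+\psi\ell-2A\ell-2\psi^2. \tag{5.2}$$
On the other hand, (4.2) gives $R_{\gamma\bar00\bar\beta}=A\ell\,\Pi_{\gamma\bar\beta}$. So the Ricci identity for $B$ reads
$$B_{\gamma\alpha,0\bar0}-B_{\gamma\alpha,\bar00}=2A\ell B_{\gamma\alpha}.$$
By Lemma 4.2(b) and (4.3), the left side equals $-[\ell_0+2\psi'+\psi(\ell+2\psi)]B_{\gamma\alpha}$. On the open set where $B\ne0$ we therefore have
$$\ell_0+2\psi'=-2A\ell-\psi(\ell+2\psi). \tag{5.3}$$
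Subtracting (5.3) from (5.2) gives $\ell(\ell+2\psi)=0$, so that $\ell=-2\psi$ on this open set. Then (5.3) becomes $A\ell=0$, which is impossible. Hence $B=0$.

*The Einstein equation.* Lemma 4.2(c) now gives $\ell=A-2\psi$. Thus $v=\mu/\ell$ is a function of $t$, and $V=v\,dt$ is closed. Lemma 4.2(d) reads
$$(\lambda'+\mu')/v+\mu=-2(\psi'+\psi^2).$$
Substituting $\mu=\ell v$, $\ell=A-2\psi$ and (5.1), we get $\ell(v'/v+v)=\ell\psi$, that is, $v'+v^2=v\psi$. Consequently,
$$V_{c,a}+V_cV_a=(v'+v^2-v\psi)\zeta_c\zeta_a=0,$$
$$e_{c\bar b}+V_{c,\bar b}+V_cV_{\bar b}=(\lambda+vA)\Pi_{c\bar b}+(\lambda+\mu+2v\psi)\zeta_c\zeta_{\bar b}=(\lambda+vA)g_{c\bar b}.$$
The assertion follows from (2.1). ∎

**Lemma 5.2.** *In the setting of §4, let $g$ be positive definite and let $\lambda$ be constant. Then, locally, $g$ is a product of a surface metric and a Kähler-Einstein metric, and $V$ annihilates the tangent spaces of the second factor.*

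In fact, $A=0$, and so $B=0$ by Lemma 4.2(c). By (4.1), $\ker\zeta$ is parallel. The Ricci tensor equals $k\lambda g$ on it. ∎

## §6. Codazzi tensors with vanishing partial traces

In this section and the next, metrics are Riemannian and need not be Kähler. Capital letters denote real vectors, and $R(X,Y,Z,U)=g(\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,\,U)$.

Let $H$ be a field of self-adjoint endomorphisms for which $\Theta(X,Y,Z)=g((\nabla_XH)Y,Z)$ is totally symmetric, that is, a *Codazzi tensor*. Suppose that its eigenvalues $\alpha,\beta,\dots$ have constant multiplicities, and let $E_\alpha,E_\beta,\dots$ be the eigendistributions. For sections $Y$ of $E_\beta$ and $Z$ of $E_\gamma$,
$$\Theta(X,Y,Z)=(\beta-\gamma)\,g(\nabla_XY,Z)+d\beta(X)\,g(Y,Z). \tag{6.1}$$
Symmetry of $\Theta$ then shows that each $E_\alpha$ is integrable, and that $\alpha$ is constant along $E_\alpha$ when the latter has rank at least two.

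Derdzinski and Shen [7, Theorem 1] proved that the curvature operator preserves each space $E_\alpha\wedge E_\beta$. In other words,
$$R(E_\alpha,E_\beta,E_\gamma,E_\delta)=0\quad\text{unless}\quad\{\alpha,\beta\}=\{\gamma,\delta\}. \tag{6.2}$$

**Lemma 6.1.** *Suppose that $\sum_XR(X,\cdot\,,X,\cdot\,)=0$ whenever $X$ ranges over an orthonormal basis of any one $E_\alpha$. Then $R(E_\alpha,E_\beta,\cdot\,,\cdot\,)=0$ for $\alpha\ne\beta$.*

*Proof.* Throughout, $X,X'\in E_\alpha$, $\,Y,Y'\in E_\beta$ and $U,U'\in E_\gamma$, with $\alpha,\beta,\gamma$ distinct. Sums run over orthonormal bases. By (6.2) and the first Bianchi identity, $R(X,Y,X',Y')$ is symmetric in $X,X'$ and in $Y,Y'$. By hypothesis, it is trace-free in each of these pairs.

Define a trilinear form on $E_\alpha\times E_\beta\times E_\gamma$ by
$$L_{\alpha\beta}(X',Y',U')=(\alpha-\beta)^{-1}\sum_{X,Y}R(X,Y,X',Y')\,\Theta(X,Y,U').$$
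Permuting the roles of the three spaces gives six such forms, and $L_{\beta\alpha}=-L_{\alpha\beta}$. We claim that they all vanish. Sum the second Bianchi identity
$$(\nabla_XR)(Y',U',X,X')+(\nabla_{Y'}R)(U',X,X,X')+(\nabla_{U'}R)(X,Y',X,X')=0$$
over $X$, and expand each term by the Leibniz rule. In view of (6.2) and the hypothesis, what remains is
$$-\sum_XR(U',X,\nabla_{Y'}X,X')-\sum_XR(X,Y',\nabla_{U'}X,X')=0 .$$
Only the $E_\gamma$ component of $\nabla_{Y'}X$ and the $E_\beta$ component of $\nabla_{U'}X$ contribute. By (6.1), the equality therefore reads $L_{\alpha\beta}=L_{\alpha\gamma}$. Hence
$$L_{\alpha\beta}=L_{\alpha\gamma}=-L_{\gamma\alpha}=-L_{\gamma\beta}=L_{\beta\gamma}=L_{\beta\alpha}=-L_{\alpha\beta},$$
which proves the claim.

Next, the Ricci identity for $H$ gives
$$(\alpha-\beta)R(X,Y,X',Y')=(\nabla_X\Theta)(X',Y,Y')-(\nabla_Y\Theta)(Y',X,X').$$
We expand the right side using (6.1), and discard the terms that contain a factor $g(X,X')$ or $g(Y,Y')$. The result is
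$$\sum_{\gamma\ne\alpha,\beta}\Big(\frac1{\alpha-\gamma}-\frac1{\beta-\gamma}\Big)\sum_U\big[\Theta(X,Y,U)\Theta(X',Y',U)+\Theta(X,Y',U)\Theta(X',Y,U)\big].$$
Now multiply the identity by $R(X,Y,X',Y')$ and sum over $X,Y,X',Y'$. The discarded terms contribute zero by trace-freeness. The displayed ones contribute zero because $L_{\alpha\beta}=0$. Thus $\sum R(X,Y,X',Y')^2=0$, and (6.2) completes the proof. ∎

## §7. The Ricci-flat case

**Proposition 7.1.** *Let $g$ be a Ricci-flat Riemannian metric, and let $R(\cdot\,,\cdot\,)\nabla\tau=0$. Near each point of a dense open set, $g$ is a Riemannian product*
$$g=g_0+g'+\sum_i(dt_i^2+t_i^2h_i), \tag{7.1}$$
*where $g_0$ is flat and $\tau$ depends only on the flat factor and the radii $t_i$. Some of the factors may be absent.*

*Proof.* Einstein metrics are real-analytic [1, 5.26]. Hence the local de Rham theorem splits $g$, near any point, into a flat factor and factors having no reducible open subset (see [10]). The nullity space $\mathcal N=\{T:R(\cdot\,,\cdot\,)T=0\}$ of a product is the sum of those of its factors. So it suffices to study one nonflat irreducible factor $M$.

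Let $\mathcal H=\mathcal N^\perp$, and let $\mathcal D$ be the involutive distribution generated by $\mathcal H$. We work on the dense open set where their ranks are locally constant. The functions with gradient in $\mathcal N$ are precisely the first integrals of $\mathcal D$. We must show that, if $\mathcal D\ne TM$, then $g=dt^2+t^2h$ with $\mathcal D=\ker dt$.

The second Bianchi identity shows that $\nabla_TT'$ lies in $\mathcal N$ for sections $T,T'$ of $\mathcal N$. Let $f$ be a first integral of $\mathcal D$ without critical points. Then $H=\nabla(\nabla f)$ is a Codazzi tensor that preserves $\mathcal N$, and hence $\mathcal H$.

*Step 1: $H$ satisfies the hypothesis of Lemma 6.1.* Fix a point $x$. Choose a local section $T$ of $\mathcal N$ with $\nabla_TT=0$ and $T=\nabla f$ at $x$, and put $S=\nabla T$. Then $\nabla_TS=-S^2$, and the second Bianchi identity gives
$$(\nabla_TR)(X,Y)=-R(SX,Y)-R(X,SY).$$
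Let $r_p(Y,Z)=\sum_XR(S^pX,Y,X,Z)$, summed over an orthonormal basis of the tangent space. Then
$$(\nabla_Tr_p)(Y,Z)=-(p+1)\,r_{p+1}(Y,Z)-r_p(SY,Z).$$
As $r_0=0$, all $r_p$ vanish. At $x$, the endomorphisms $S$ and $H$ preserve $\mathcal N$, and $S-H$ takes values in $\mathcal N$. So $S^p$ may be replaced there by $H^p$. The spectral projections of $H$ are polynomials in $H$, which proves the claim.

*Step 2: $H$ has only one eigenvalue on $\mathcal H$.* We use the splitting argument of Szabó [13], on the dense open set where $H$ has locally constant multiplicities. Let $\mathcal K=E_\alpha\cap\mathcal H$ be nonzero. By Lemma 6.1 and (6.2), $R$ vanishes whenever one argument lies in $\mathcal K$ and another in $\mathcal K^\perp$.

For sections $X,X',X''$ of $\mathcal K$ and $Z,Z'$ of $\mathcal K^\perp$, the second Bianchi identity thus gives
$$0=(\nabla_ZR)(X,X',X'',Z')=-R(X,X',X'',\nabla_ZZ').$$
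Since $\mathcal K\cap\mathcal N=0$, both $\mathcal K^\perp$ and $\mathcal K$ are invariant under $\nabla_Z$.

Let $\mathcal P_p$ be the module spanned by the fields $\nabla_{X_1}\!\cdots\nabla_{X_j}X_0$, where $j\le p$ and all $X_i$ are sections of $\mathcal K$. As $R(Z,X)=0$, we have $\nabla_Z\nabla_X=\nabla_X\nabla_Z+\nabla_{[Z,X]}$. Induction on $p$ therefore shows that $\nabla_Z\mathcal P_p\subset\mathcal P_p$.

On some open set, the union of the $\mathcal P_p$ thus spans a parallel distribution containing $\mathcal K$. For $\beta\neq\alpha$, this distribution is orthogonal to $\mathcal K'=E_\beta\cap\mathcal H$, because $\mathcal K'^\perp$ contains $\mathcal K$ and is invariant under all $\nabla_X$. Irreducibility forces $\mathcal K'=0$.

*Step 3: the cone.* Let $\alpha$ be the eigenvalue of $H$ on $\mathcal H$. Since $g$ is not flat, $\mathcal H$ has rank at least two. The remarks following (6.1) give $\mathcal D\subset E_\alpha$ and $d\alpha(\mathcal D)=0$. By continuity, at all points,
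$$\nabla_X\nabla f=\alpha X\quad\text{and}\quad d\alpha(X)=0\qquad\text{for }X\in\mathcal D .$$

Apply this to a maximal system $f^1,\dots,f^p$ of independent first integrals. It follows that $\mathcal D^\perp$ is integrable, and that the functions $g(\nabla f^i,\nabla f^j)$ are constant along $\mathcal D$. Moreover, $\mathcal L_{\nabla f^i}g=2\alpha_ig$ on $\mathcal D$, with $\alpha_i$ constant along $\mathcal D$. Therefore $g$ is locally a warped product $g_1+\varphi^2h$, whose fibres are the leaves of $\mathcal D$.

Since $\mathcal D^\perp\subset\mathcal N$, the curvature formulae for warped products show that $g_1$ is flat and $\varphi$ is affine. If $p>1$, or if $\varphi$ is constant, a line splits off. Hence $p=1$ and, after rescaling $h$, we have $g=dt^2+t^2h$. ∎

## §8. Examples with harmonic Weyl tensors

**Type (P).** The metric $g$ is the product of a surface $\Sigma$, with arbitrary Gaussian curvature $K$, and a Kähler-Einstein manifold of complex dimension $m-1$ with Einstein constant $\kappa$. The function $\tau$ is defined on $\Sigma$ and satisfies
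$$(2m-3)K+\kappa=c\,\tau^{2m-3}\quad\text{for a constant }c. \tag{8.1}$$
A four-dimensional version of this construction is used in [3].

**Type (C).** The metric $g$ is a Ricci-flat Kähler product of the form (7.1). The function $\tau$ is an arbitrary function of the flat factor and the radii $t_i$.

**Lemma 8.1.** *Both types have harmonic $\tilde W$. Conversely, for a product as in (P) and a nowhere-zero function $\tau$ on $\Sigma$, harmonicity of $\tilde W$ implies (8.1).*

*Proof.* For type (C), we have $C=0$, $W=R$ and $R(\cdot\,,\cdot\,)\nabla\tau=0$.

For a product as in (P), with $V=d\log|\tau|$, equations (3.4) hold with $\xi=\kappa V/k$ exactly when $KV=dK/k+(K-\kappa)V/k$. By the proof of Lemma 3.1, no other $\xi$ is possible. This condition reads $dK=[(k-1)K+\kappa]V$, and it integrates to (8.1). ∎

In both types $\tau_{ab}$ is in general nonzero, so that $\tilde g$ is in general not Einstein.

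## §9. The classification of solutions to (0.1)

**Theorem 9.1.** *Let $(M,g)$ be a Kähler manifold of complex dimension $m\ge3$, and let $\tau$ be a nonconstant function such that $\tilde g=g/\tau^2$ has a harmonic Weyl tensor on $\{\tau\ne0\}$. Then one of the following holds.*

(i) *The metric $\tilde g$ is Einstein on all of $\{\tau\neq0\}$. The local structure of $g$ and $\tau$ is then given by [4, Theorem 24.1].*

(ii) *Near each point of a dense open subset of $\{d\tau\ne0\}$, the pair $g,\tau$ is of type* (P) *or type* (C).

*Conversely, Einstein metrics $\tilde g$ and all pairs of types* (P) *and* (C) *have harmonic $\tilde W$.*

*Proof.* The converse follows from §2 and Lemma 8.1.

Suppose first that $\tau\Xi=0$ identically. Then $\mu\,d\lambda=0$ wherever $\tau\,d\tau\neq0$, by (3.3). Near points with $\mu\ne0$, Lemmas 5.2 and 8.1 give type (P). On an open set where $\mu=0$ we have $q=0$, so $g$ is Einstein and $\lambda$ is constant. There (3.3) gives $\lambda=0$, and (3.2) gives $R(\cdot\,,\cdot\,)\nabla\tau=0$. Proposition 7.1 then yields type (C). This proves (ii).

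Now let $\tau\Xi\ne0$ somewhere. Denote by $E$ the trace-free part of $\nabla d\tau+\tau e$, a smooth tensor field on $M$. By (2.1), we need to show that $E=0$. Theorem 5.1 gives $E=0$ wherever $\tau\Xi\ne0$. Also, $E=0$ in the interior of $\tau^{-1}(0)$. By continuity,
$$\Xi=0\quad\text{on the open set }\{E\ne0\}. \tag{9.1}$$

Let $\Omega$ be a component of the interior of $\{E=0\}$ that contains a point with $\tau\Xi\neq0$. On $\Omega$, the function $\tau$ is nonconstant, and $u=J\nabla\tau$ is a Killing field because $\tau_{ab}=0$. By [4, Proposition 22.1], $Q$ is a rational function of $\tau$ on $\Omega$. So are both Ricci eigenvalues, by [4, Lemmas 7.5 and 12.5 and (10.3.iii)]. Hence (3.3) gives $|\Xi|^2=\Phi(\tau)$ on $\Omega$, for a nonzero rational function $\Phi$.

Assume that $\Omega\ne M$. Choose a small geodesic ball in $\Omega$ whose boundary contains a point $x\notin\Omega$. Then $x$ lies in the closure of $\{E\ne0\}$. By (9.1), $\Xi$ vanishes at $x$ to infinite order.

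Along the radius ending at $x$, the nonzero pair $(u,\nabla u)$ satisfies the linear ordinary differential equation of Killing transport. It is therefore nonzero at $x$. Consequently, along some geodesic entering the ball from $x$, the function $\tau-\tau(x)$ vanishes to order one or two. Then $\Phi(\tau)$ cannot vanish to infinite order along that geodesic. This contradiction proves (i). ∎

**Corollary 9.2.** *Assume (0.1). Let $g$ be complete, let no open subset of $M$ be a Riemannian product, and let $\tau^{-1}(0)$ have empty interior. Then $\tilde g$ is Einstein. In particular, the compact manifolds with these properties are among those classified in [5].*

*Proof.* Otherwise Theorem 9.1(ii) holds, with type (C) only. Lemma 3.1 gives $\nabla r=0$ wherever $d\tau=0\neq\tau$. Hence $\nabla r=0$ on a dense set, and so $r=0$ on $M$.

Some open set is a cone, and thus carries a vector field $w$ with $\nabla w=\mathrm{Id}$. The pair $(w,1)$ is parallel for the real-analytic connection $(w,f)\mapsto(\nabla w-f\,\mathrm{Id},df)$. So $w$ extends to the universal cover, where $|w|^2/2$ has Hessian $g$. A complete manifold with such a function is Euclidean [14], contrary to our hypothesis. ∎

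## §10. Conformally-Einstein examples in any signature

**Type (I).** Let $F(\tau)$ be either $1$ or $\tau-c$, with $c$ constant. Let $h$ be a pseudo-Kähler metric in the holomorphic coordinates $y=(y^1,\dots,y^{m-1})$. Choose a real function $\varphi(y)$ with $\varphi_{a\bar b}=F'h_{a\bar b}$, and a function $Q(\tau)$ on an interval where $\tau FQ\ne0$. Primes now denote $d/d\tau$.

Using one more complex coordinate $z$, define $\tau$ and $g$ by
$$X(\tau)=z+\bar z+\varphi\quad\text{with }X'=2/Q,\qquad g_{a\bar b}=Fh_{a\bar b}+2Q^{-1}\tau_a\tau_{\bar b}. \tag{10.1}$$
We require that the Ricci tensor of $h$ be $\kappa h$ for a constant $\kappa$, and that $Q$ solve the linear equation
$$\tau(FY'-F'Y+2\kappa)=(2m-2)(FQ'-F'Q),\qquad Y=Q'+(m-1)QF'/F. \tag{10.2}$$
This is the construction of [4, §23], with no restrictions on the signs of $F$ and $Q$ or on the signature of $h$. The solutions of (10.2) are the rational functions in formulae (19.1), (20.4.ii) and (21.5) of [4].

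**Type (II).** Use holomorphic coordinates $z,w,y^1,\dots,y^{m-2}$. Let $\tau$ be an *arbitrary* real function of $w,\bar w$ with $\tau\tau_w\ne0$. Let $g$ have the Kähler potential
$$(z+\bar z)\,\tau+\Phi(w,\bar w,y,\bar y), \tag{10.3}$$
where the real function $\Phi$ satisfies
$$\det(\Phi_{y^\alpha\bar y^\beta})=\pm\,|\tau_w|^{-2}\exp\Psi,\qquad \tau\Psi_{w\bar w}=(2m-2)\,\tau_{w\bar w}, \tag{10.4}$$
for some real function $\Psi$ of $w,\bar w$.

**Proposition 10.1.** *Both types are pseudo-Kähler and satisfy (0.2). In type* (I), *$g(\nabla\tau,\nabla\tau)=Q\neq0$. In type* (II), *$\nabla\tau$ is null and $\tilde g$ is Ricci-flat.*

*Proof.* In both cases $g_{z\bar b}=\tau_{\bar b}$. Thus the $(1,0)$-gradient of $\tau$ is the holomorphic field $\partial_z$. Once $g$ is known to be pseudo-Kähler, this gives $\tau_{ab}=0$. It also gives $g(\nabla\tau,\nabla\tau)=2\tau_z$.

Consider (10.1) for arbitrary $h$ and $Q$. We have $2Q^{-1}\partial\tau\wedge\bar\partial\tau=d\tau\wedge\bar\partial X$ and $X_{a\bar b}=F'h_{a\bar b}$, so the Kähler form of $g$ is closed. Next, $\det(g_{a\bar b})=\frac12QF^{m-1}\det(h_{a\bar b})$. For any function $G(\tau)$,
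$$G_{a\bar b}=\tfrac12QG'F'\,h_{a\bar b}+Q^{-1}(QG')'\,\tau_a\tau_{\bar b}.$$
Apply this to $G=\tau$ and to $G=\log|QF^{m-1}|$, for which $QG'=Y$. With $r^h$ denoting the Ricci tensor of $h$, we obtain
$$\tau r_{a\bar b}+k\tau_{a\bar b}=\tau r^h_{a\bar b}+\tfrac12F'(kQ-\tau Y)\,h_{a\bar b}+Q^{-1}(kQ'-\tau Y')\,\tau_a\tau_{\bar b}.$$
This is a multiple of $g$ *if and only if* $r^h=\kappa h$ and (10.2) holds. Here $\kappa$ is constant by Schur's lemma, since $m-1\ge2$.

For the potential (10.3),
$$\det(g_{a\bar b})=-|\tau_w|^2\det(\Phi_{y^\alpha\bar y^\beta}). \tag{10.5}$$
So (10.4) gives $r=-k\tau^{-1}\nabla d\tau$. Moreover, $\tau_z=0$, and $\Delta\tau=0$ because (10.5) does not depend on $z$. Now (2.1) yields $\tilde r=0$. ∎

**Remark 10.2.** Every $\tau$ as above occurs in type (II), in every indefinite signature. It suffices to solve the Poisson equation for $\Psi$ and to take
$$\Phi=\pm|\tau_w|^{-2}(\exp\Psi)\,|y^1|^2\pm|y^2|^2\pm\dots\pm|y^{m-2}|^2 .$$
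The Ricci tensor of $g$ is proportional to $\tau_{w\bar w}$, so it may vanish on an open set without vanishing identically. Unlike the metrics of [4], these need not be real-analytic.

## §11. The classification of solutions to (0.2)

**Theorem 11.1.** *Let $(M,g)$ be a pseudo-Kähler manifold of complex dimension $m\ge3$ and of any signature. Let $\tau$ be a nonconstant function such that $g/\tau^2$ is Einstein on $\{\tau\neq0\}$. Then every point of a dense open subset of $M$ has a neighborhood on which $g$ and $\tau$ are, in suitable holomorphic coordinates, of type* (I) *or type* (II).

*Proof.* By (2.1) and continuity, $\nabla d\tau+\tau e=\sigma g$ on $M$, for some function $\sigma$. Hence $\tau_{ab}=0$. So the $(1,0)$-gradient $Z$ of $\tau$ is holomorphic, and $d\tau\ne0$ on a dense set. We work near a point where $\tau\,d\tau\ne0$, and near which $Q$ is either nowhere zero or identically zero. Such points form a dense open set.

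Lemma 3.1, with $V=d\tau/\tau$, gives
$$\tau_{a\bar b}=\phi\,g_{a\bar b}+\chi\,\tau_a\tau_{\bar b},\qquad\phi=\sigma-\tau\lambda,\quad\chi=-q/\tau. \tag{11.1}$$
Symmetry of $\tau_{a\bar bc}$ in $a,c$ means that
$$(\phi_c-\chi\phi\tau_c)\,g_{a\bar b}+\chi_c\tau_a\tau_{\bar b}$$
is symmetric in $a,c$. Contracting with two independent vectors in $\ker\bar\partial\tau$, we obtain the first of the equations
$$d\phi=\chi\phi\,d\tau,\qquad dQ=(2\phi+\chi Q)\,d\tau. \tag{11.2}$$
The second follows by differentiating $Q=2\tau^a\tau_a$.

*Case $Q\neq0$.* By (11.2), $Q$ is a function of $\tau$, and $d(\phi/Q)=-2(\phi/Q)^2d\tau$. Therefore $2\phi/Q=F'/F$, with $F=1$ or $F=\tau-c$.

Choose coordinates $z,y$ with $Z=\partial_z$, and let $X'=2/Q$. As $\tau_z=Q/2$, the real function $\varphi=X(\tau)-z-\bar z$ does not depend on $z$. Define $h$ by the second formula in (10.1). Then $h(Z,\cdot\,)=0$, and (11.1) and (11.2) give $\varphi_{a\bar b}=F'h_{a\bar b}$.

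The 2-form of $h$ is closed. This is clear if $F'=1$. If $F'=0$, it holds because $d\tau\wedge\bar\partial X$ is then closed. Thus $h$ is a pseudo-Kähler metric in the variables $y$. The equivalence established in the proof of Proposition 10.1 shows that we have type (I).

*Case $Q=0$.* Now $\phi=0$ by (11.2), and $\Delta\tau=0$ by (11.1). The contracted identity (2.3) for $\xi=d\tau$ gives $r(\nabla\tau,\cdot\,)=0$, so $\lambda=0$ by (3.1). Hence $\sigma=0$, that is,
$$r=-k\tau^{-1}\nabla d\tau. \tag{11.3}$$

Since $\tau_{a\bar b}=\chi\tau_a\tau_{\bar b}$, the ratios of the components $\tau_a$ in any holomorphic chart are holomorphic. So $\partial\tau$ is a multiple of a nonzero holomorphic 1-form, and that form is integrable because $\partial\partial\tau=0$. By the Frobenius theorem, $\partial\tau$ is a multiple of $dw$ for a holomorphic function $w$ with $dw\neq0$. Thus $\tau$ depends only on $w,\bar w$.

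As $Z\tau=Q/2=0$, we have $Zw=0$. We may therefore choose coordinates $z,w,y$ with $Z=\partial_z$. The closed $(1,1)$-form with the components $g_{a\bar b}-[(z+\bar z)\tau]_{a\bar b}$ annihilates $\partial_z$ and $\partial_{\bar z}$. It thus has a real potential $\Phi$ independent of $z$, which gives (10.3).

Let $\Psi$ solve the second equation in (10.4). By (10.5) and (11.3), the function
$$\log\big|\tau_w^2\det(\Phi_{y^\alpha\bar y^\beta})\big|-\Psi$$
is pluriharmonic. Write it as $\log|G|^2$, with $G(w,y)$ holomorphic. Replacing $y^1$ by $\int G\,dy^1$, we achieve the first equation in (10.4). This is type (II). ∎

## §12. Appendix: The hypotheses of Theorem 9.1

**Positivity cannot be dropped.** Let $\tau$ be a positive function of $w,\bar w$ with $\tau_w\neq0$ and $\tau_{ww}\ne0$. Solve $\Psi_{w\bar w}=1/\tau$, and let $g$ have the potential
$$z\bar w+w\bar z+(\exp\Psi)|y^1|^2+|y^2|^2+\dots+|y^{m-2}|^2 .$$
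Then $dw$ is parallel and null, and the only nonzero Ricci component is $r_{w\bar w}=-1/\tau$. For $V=d\log\tau$, equation (3.1) holds with $\lambda=0$, and both sides of (3.2) vanish. So $\tilde W$ is harmonic.

However, $\tilde g$ is not Einstein, since $\tau_{ww}\ne0$. Nor is $g$ of type (P) or (C), since its Ricci endomorphism is nonzero and nilpotent. For indefinite metrics with harmonic $\tilde W$, we have thus determined the structure only where $\Xi\neq0$, by Theorems 5.1 and 11.1.

**The bound $m\ge3$ is sharp.** On a Kähler surface with $s\neq0$, the self-dual Weyl tensor of $g/s^2$ is harmonic [2]. A product of two real surfaces is Kähler for both orientations, so the whole Weyl tensor of $g/s^2$ is then harmonic. If both Gaussian curvatures are nonconstant and $s$ is not a Killing potential, neither conclusion of Theorem 9.1 holds.

## References

Statement and formula numbers in [4] refer to its arXiv version.

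1. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
2. A. Derdziński, Self-dual Kähler manifolds and Einstein manifolds of dimension four, *Compositio Math.* 49 (1983), 405–433.
3. A. Derdziński, Riemannian metrics with harmonic curvature on 2-sphere bundles over compact surfaces, *Bull. Soc. Math. France* 116 (1988), 133–156.
4. A. Derdzinski and G. Maschler, Local classification of conformally-Einstein Kähler metrics in higher dimensions, *Proc. London Math. Soc.* 87 (2003), 779–819; arXiv:math/0204013.
5. A. Derdzinski and G. Maschler, A moduli curve for compact conformally-Einstein Kähler manifolds, *Compositio Math.* 141 (2005), 1029–1080.
6. A. Derdzinski and P. Piccione, Special Ricci-Hessian equations on Kähler manifolds, arXiv:2311.01345.
7. A. Derdziński and C.-L. Shen, Codazzi tensor fields, curvature and Pontryagin forms, *Proc. London Math. Soc.* 47 (1983), 15–26.
8. A. R. Gover and P.-A. Nagy, Four dimensional conformal C-spaces, arXiv:math/0701512.
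9. A. R. Gover and P. Nurowski, Obstructions to conformally Einstein metrics in $n$ dimensions, *J. Geom. Phys.* 56 (2006), 450–484.
10. S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, vol. I, Interscience, 1963.
11. M. Listing, Conformally invariant Cotton and Bach tensor in N-dimensions, arXiv:math/0408224.
12. G. Maschler, Special Kähler-Ricci potentials and Ricci solitons, *Ann. Global Anal. Geom.* 34 (2008), 367–380.
13. Z. I. Szabó, Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I, *J. Differential Geom.* 17 (1982), 531–582.
14. Y. Tashiro, Complete Riemannian manifolds and some vector fields, *Trans. Amer. Math. Soc.* 117 (1965), 251–275.
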